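# Metastability in a stochastic hybrid neural network without separation of time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escape times in stochastic neural population models have been calculated in two opposite limits. For fast synapses the model reduces to a master equation. For slow synapses, Bressloff and Newby applied formal WKB methods to a velocity jump Markov process. We determine the mean transition time of their bistable one-population network for every ratio of the spiking time constant $\tau_a$ to the synaptic time constant $\tau$, and for every system size $K\ge1$. The only small parameter is $h=\tau_a/[K(\tau+\tau_a)]$. We prove a Kramers formula, including its prefactor, whose relative error is uniformly bounded by a power of $h$. Nothing is assumed about the optimal escape path. We construct it and show that the barrier solves a scalar maximization problem. The theorem contains both earlier formulas and gives the exact range of validity of each.

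## 1. Introduction

Noise-induced switching between states of low and high activity is a common model of cortical up and down states and of perceptual alternation. The lifetimes of such states are exponentially sensitive to how the noise is modeled. An approximation that is harmless for typical fluctuations, such as eliminating a fast variable, can change them by orders of magnitude.

The neural master equation [4, 8] eliminates the synaptic current and follows only the number of active neurons. Bressloff and Newby [6] restored the current, obtaining a velocity jump Markov process. They calculated mean first passage times by formal matched asymptotics, with the system size fixed at $K=1$ and $\epsilon=\tau_a/\tau\to0$. They left open the interaction between this limit and the large system size limit, as well as the case of fast synapses.

The Hamiltonian behind their calculation has since been related to path integrals and to large deviation theory [5, 7, 9]. Large deviation theory gives the exponent in the fast switching limit, but no prefactor. Related calculations for genetic switches assume a short-lived mRNA [1], and in a recent two-scale reaction network the barrier at a finite ratio of time scales is found numerically [2]. Prefactors have been proved for velocity jump and Langevin processes with an explicit invariant measure [14, 15, 18]. For general irreversible diffusions there is a formal formula [3], and a recent proof under a structural assumption that makes the quasipotential smooth [19]. None of these results covers the neural model as $K$ and $\epsilon$ vary together.

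In this paper we solve this problem for one population. We prove that the mean transition time from either stable state $u_0$, across the unstable state $u_*$, is

$$
\mathbb E T=(\tau+\tau_a)\,2\pi\sqrt{\frac{u_0}{u_*|\lambda_0|\lambda_*}}\;e^{B/h+J}\,\bigl(1+O(h^\delta)\bigr),\qquad h=\frac{\tau_a}{K(\tau+\tau_a)},
$$

uniformly in $K\geq1$ and $0<\epsilon<\infty$. Here $\lambda_0,\lambda_*$ are eigenvalues of the mean-field equations, and $B,J$ are integrals along the optimal path. Besides the two known limits, the formula covers the whole range between them, where no variable can be eliminated.

The model is described in §2. In §3 we construct the optimal path and derive a variational formula for $B$ (Theorem 3.2). In §4 we prove the formula above (Theorem 4.3) and evaluate its limits. We first make three comments.

(i) The only hypotheses are that the gain function is smooth, positive, bounded, increasing and bistable. The excitatory–inhibitory network of [6] is not treated.

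(ii) The arguments are rigorous and use no numerics. The one substantial result quoted is Fenichel's theorem.

(iii) Several ingredients are classical. These are the Poisson representation [11], which suggests the variable $b$ below, the Riccati equation along an optimal path [16, 17], Kramers' boundary layer [12], and perturbed test functions [13]. The main new ingredient is an explicit subsolution of the Hamilton–Jacobi equation that is strict away from the optimal path.

## 2. Stochastic network model and the backward Chapman–Kolmogorov equation

In the model of [6], the number $n$ of active neurons increases by one at rate $KF(U)/\tau_a$ and decreases by one at rate $n/\tau_a$. The synaptic current obeys $\tau\dot U=-U+wn/K$, with $w>0$. The system size $K=N\Delta t$ is the population size times the spike-counting window. As in §3 of [6], no upper bound is placed on $n$.

Put $u=U/w$, $a=n/K$ and $f(u)=F(wu)$. Choose the unit of time so that $\tau+\tau_a=1$, and write

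$$
\theta=\tau_a,\qquad m=\theta\tau,\qquad \epsilon=\theta/\tau,\qquad h=\theta/K .
$$

The generator of $X_t=(u_t,a_t)$ is

$$
Lg=\frac{a-u}{\tau}\,\partial_ug+\Omega_+\Delta_+g+\Omega_-\Delta_-g,\qquad \Omega_+=\frac{f(u)}h,\quad \Omega_-=\frac ah, \tag{2.1}
$$

where $\Delta_\pm g=g(u,a\pm1/K)-g(u,a)$. Thus a jump changes $\theta a$ by $\pm h$. We have the product rule

$$
L(g_1g_2)=g_1Lg_2+g_2Lg_1+\sum_\pm\Omega_\pm\,\Delta_\pm g_1\,\Delta_\pm g_2. \tag{2.2}
$$

We assume the following, which holds for the bistable sigmoids of [6].

**(F)** The function $f$ is smooth and bounded on $[0,\infty)$, with $f>0$ and $f'>0$. It has exactly three fixed points $u_-<u_*<u_+$, and $f'(u_\pm)<1<f'(u_*)$.

The mean-field equations are $\tau\dot u=a-u$, $\theta\dot a=f(u)-a$. Their leading eigenvalue $\lambda_e$ at a fixed point $u_e$ is the larger root of

$$
(1+\tau\lambda)(1+\theta\lambda)=f'(u_e). \tag{2.3}
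$$

Both factors are positive at this root, and $\lambda_\pm<0<\lambda_*$, uniformly in $\theta$.

Since $f$ increases, the process is monotone. If two copies start with $u\le\tilde u$ and $a\le\tilde a$, matching their births and deaths preserves both inequalities.

Throughout, $c,C$ denote positive constants independent of $\theta$ and $K$, and $g_1\asymp g_2$ means $c\le g_1/g_2\le C$. We write $d$ for the distance from $u$ to the nearest fixed point, $u_0\in\{u_-,u_+\}$ for the initial state, and $E(x)=e^x-1-x$.

## 3. WKB method and the optimal path

Applying $L$ to $e^{\Psi/h}$ leads to the Hamiltonian

$$
H(u,a,p_1,p_2)=(a-u)p_1+f(u)(e^{p_2}-1)+a(e^{-p_2}-1).
$$

We abbreviate $H[\Psi]=H(u,a,\Psi_u/\tau,\Psi_a/\theta)$.

### 3.1. Reduced Hamiltonian system

Given positive functions $\sigma(u),r(u)$, set

$$
V=\frac{u-f}{\tau\sigma+\theta r},\qquad b=f+\tau\sigma V=u-\theta rV. \tag{3.1}
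$$

Thus $b$ lies between $f$ and $u$. A prime denotes $d/du$, and a dot denotes $V\,d/du$, the time derivative along $\dot u=V$. Consider the system

$$
m\dot\sigma=\theta(\sigma-f')+\tau\sigma\,\frac{\sigma u-f}{b},\qquad
m\dot r=(\tau+\theta r)\Bigl(1-\frac{rf}{b}\Bigr). \tag{3.2}
$$

A solution defines a path $a=\bar a(u)$ and momenta $(P,q)$ by

$$
\bar a=u+\tau V,\qquad s=e^q=\bar a/b,\qquad P=\sigma(s-1).
$$

Differentiating the two expressions for $b$ and eliminating $V'$ gives
$(\tau\sigma+\theta r)b'=\tau\sigma+\theta rf'+m(r\dot\sigma-\sigma\dot r)$. Substituting (3.2), and then solving for $V'$, we find

$$
b'=\sigma r>0,\qquad \theta\bar a'=\theta r-\tau(\sigma u-f)/b. \tag{3.3}
$$

Since $b(s-1)=(\tau+\theta r)V$, it follows that

$$
H(u,\bar a,P,q)=0,\qquad \theta V\bar a'=fs-b,\qquad \theta Vq'=1-s^{-1}-P. \tag{3.4}
$$

The middle identity reads $\theta\dot{\bar a}=(f/b)\bar a-b$. It shows that $\bar a\ge\min b^2/f>0$ on any orbit that is bounded for all forward time, so $q$ is well defined there.

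Fluctuations transverse to the path will be described by the Riccati equation

$$
m\dot Q=2kQ-2q'-m\Sigma Q^2,\qquad k=\theta\bar a'+\tau/s,\qquad \Sigma=fs+b. \tag{3.5}
$$

**Lemma 3.1.** *There are $m_0>0$, $\nu\in(0,1]$ and a neighborhood $I$ of $[u_-,u_+]$ such that, for every $\theta\in(0,1)$, equations (3.2) and (3.5) have solutions on $I$ with the following properties.*

*(a) We have $\sigma,r,\bar a,b\asymp1$ and $|V|\asymp|q|\asymp d$. Also $|V'|+|Q|\le C$, $|Q'|\le C/d$ and $Q\le 1/(\theta\bar a)-c$.*

*(b) Near each fixed point $u_e$,*

$$
(\sigma,r,V',q',Q)=\bigl(1+\theta\lambda_e,\;1,\;-\lambda_e,\;-\lambda_e/u_e,\;-\lambda_e/u_e\bigr)+O(d^\nu).
$$

*(c) For $m<m_0$ we have $k\geq c$, and all these functions are $C^3$ in $(u,\theta)$ up to $\theta=0$ and $\theta=1$. At both ends $s=u/f$, and*

$$
\begin{array}{llllll}
\theta=0:& \sigma=f/u,& r=u/f,& b=u,& V=u(s-1),& Q=s',\\
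\theta=1:& \sigma=f',& r=1,& b=f,& V=u-f,& Q=s'/s.
\end{array} \tag{3.6}
$$

*Between consecutive fixed points, $Q$ is the only bounded solution of (3.5) with $\sup\,(Q-1/(\theta\bar a))<0$.*

*Proof. Small $m$.* Fenichel's theorem [10] states that a compact critical manifold of a smooth slow–fast system, along which the fast linearization is hyperbolic, persists as a locally invariant graph. This graph has any prescribed finite smoothness, jointly in the slow variable and the small parameter.

Apply this to (3.2) with slow variable $u$. The critical manifolds are those in (3.6). The fast eigenvalues are $\pm f/u$ at $\theta=0$ and $\pm1$ at $\theta=1$. Apply it again to (3.5), whose fast eigenvalue $2k$ equals $2f/u$ or $2$. This gives (c) and (a); note that $1/\bar a-Q=f'/f>0$ at $\theta=1$.

*The case $m\ge m_0$.* Take a rectangle $[\sigma_1,\sigma_2]\times[r_1,r_2]\subset(0,\infty)^2$ such that, on $I$, the values of $f'$ and $f/u$ lie in $(\sigma_1,\sigma_2)$, and those of $1$ and $u/f$ lie in $(r_1,r_2)$. The flow (3.2) points strictly inward on the faces $r=r_i$ and strictly outward on the faces $\sigma=\sigma_i$.

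Start from $r=1$ and any $u$ that is not a fixed point. The initial values of $\sigma$ that exit through the two $\sigma$-faces form disjoint, nonempty, relatively open sets. Hence some value never exits. Letting the starting point tend to $u_\pm$ and using the Arzelà–Ascoli theorem, we obtain a solution in the rectangle on each component of $I\setminus\{u_\pm,u_*\}$. We shrink $I$ so that $\bar a\geq c$ on the outer components too.

For $Z=1/(\theta\bar a)-Q$, equations (3.4) and (3.5) give

$$
m\frac{d}{dt}\log Z=m\Sigma Z+2\Bigl(\theta\bar a'-\frac{\tau f}{b}\Bigr)-\frac{2b'}{bZ}. \tag{3.7}
$$

Since $b'\ge c$, a fixed interval $[Z_1,Z_2]\subset(0,\infty)$ is invariant backward in time, and so contains a solution on each component. This proves (a). The right side of (3.7) increases strictly with $Z$, so two distinct positive solutions separate without bound in $\log Z$. This proves the uniqueness of $Q$, for every $m$.

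*Proof of (b).* Near $u_e$,

$$
m\frac{d}{dt}\log\sigma=\theta\Bigl(1-\frac{f'(u_e)}\sigma\Bigr)+\tau(\sigma-1)+O(d),\qquad m\dot r=(\tau+\theta r)(1-r)+O(d).
$$

The main term in the first equation has slope at least $c$ and vanishes at $\sigma=1+\theta\lambda_e$. During a time $c\log(1/d)$, in either direction, the distance to $u_e$ stays below $\sqrt d$. Variation of constants over this time, using the future for $\sigma$ and the past for $r$, gives the claims for $\sigma$ and $r$. Those for $V'$ and $q'$ follow from (3.3), together with (c) when $m$ is small.

At $u_e$ the right side of (3.5) equals $(2/u_e)(u_eQ+\lambda_e)(1-mu_eQ)$, and only the root $Q=-\lambda_e/u_e$ has $Z>0$. The claim for $Q$ follows from (c) for small $m$. Otherwise it follows by treating (3.7) like the equation for $\sigma$. ∎

### 3.2. Variational formula for the barrier

Define the action $\psi$ and the barrier $B$ by

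$$
\psi'=\tau P+\theta q\bar a',\qquad \psi(u_0)=0,\qquad B=\psi(u_*).
$$

From (3.3) and (3.4),

$$
V\psi'=fsE(-q)+bE(q)\asymp d^2,\qquad \psi=\int_{u_0}^u(\tau+\theta r)P\,du+\theta\bar aE(-q). \tag{3.8}
$$

**Theorem 3.2.** *Let $I_0$ be the interval between $u_0$ and $u_*$. On $I_0$, system (3.2) has exactly one solution bounded away from $0$ and $\infty$. Moreover,*

$$
B=\max_{\tilde b}\int_{I_0}\frac1{\tilde b}\Bigl(\sqrt{\tau|\tilde b-f|}+\sqrt{\theta|u-\tilde b|\,\tilde b'}\Bigr)^2du, \tag{3.9}
$$

*where $\tilde b$ ranges over nondecreasing Lipschitz functions lying between $f$ and $u$. The unique maximizer is $b$. As $\theta$ goes from $0$ to $1$, the barrier goes from*

$$
S_0=\int_{u_0}^{u_*}\Bigl(1-\frac fu\Bigr)du\qquad\text{to}\qquad S_\infty=\int_{u_0}^{u_*}\log\frac uf\,du .
$$

*It is strictly increasing in $\theta$ if $u_0=u_-$, and strictly decreasing if $u_0=u_+$.*

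*Proof.* Let $\xi_1,\xi_2$ be the two square roots in (3.9), and let $\varsigma$ be the sign of $u_*-u_0$. Put

$$
\tilde\Psi(u,a)=\varsigma\int_{u_0}^u\frac{(\xi_1+\xi_2)^2}{\tilde b}\,du+\theta\Bigl(a\log\frac a{\tilde b}-a+\tilde b\Bigr).
$$

With $z=a/\tilde b-1$, substitution gives a perfect square:

$$
\begin{aligned}
\tau H[\tilde\Psi]&=(\tilde bz+\tilde b-u)\Bigl(\varsigma\frac{(\xi_1+\xi_2)^2}{\tilde b}-\theta\tilde b'z\Bigr)-\tau z(\tilde b-f)\\
&=-\Bigl(\sqrt{\theta\tilde b\tilde b'}\,z-\varsigma\sqrt{|u-\tilde b|/\tilde b}\,(\xi_1+\xi_2)\Bigr)^2 .
\end{aligned}
$$

Take any solution of (3.2) of the stated kind. Since $H$ is convex in the momenta, (3.4) gives, along $a=\bar a(u)$,

$$
0\ge H[\tilde\Psi]\ge V\frac{d}{du}\bigl[\tilde\Psi(u,\bar a(u))-\psi(u)\bigr].
$$

The second inequality is strict unless $\tilde\Psi_a/\theta=q$, that is, unless $\tilde b=b$. Integrating, we see that the integral in (3.9) is less than $\psi(u_*)$ for $\tilde b\ne b$. For $\tilde b=b$ it equals $\psi(u_*)$, by (3.8). Hence every solution has the same $b$, and $b$ determines $\sigma,r$ through (3.1) and (3.3).

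The functional in (3.9) has the form $\tau I_1+\theta I_2+2\sqrt m\,I_3$, where the $I_j$ do not depend on $\theta$ and are bounded uniformly in $\tilde b$. So $B$ is locally Lipschitz in $\theta$, and its derivative is almost everywhere that of the functional at the maximizer:

$$
\frac{dB}{d\theta}=\int_{u_0}^{u_*}(r-1)P\,du. \tag{3.10}
$$

Here $P$ has the sign $\varsigma$. On $(u_-,u_*)$ we have $b>f$, so $\dot r>0$ wherever $r\le1$. Since $r\to1$ in backward time, this forces $r>1$. Likewise $r<1$ on $(u_*,u_+)$. This proves the monotonicity. The limits follow from (3.6) and the definition of $\psi$. ∎

## 4. Metastable states in the one-population model

Define

$$
\mathcal T=2\pi\sqrt{\frac{u_0}{u_*|\lambda_0|\lambda_*}}\;e^{B/h+J},\qquad J=\int_{u_0}^{u_*}\frac{V'-\Sigma Q/2}{V}\,du. \tag{4.1}
$$

By Lemma 3.1 the integrand is $O(d^{\nu-1})$, so $\mathcal T\asymp e^{B/h}$. To identify $\mathcal T$ with the mean transition time, we construct an approximate solution of $LG=1$ that rises from nearly $0$ to $\mathcal T$. We then control its error with a Lyapunov function.

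We write the proof for $u_0=u_-$. For $u_0=u_+$ the orientation is reversed, and the one further change is indicated in §4.3.

Let $h$ be small, and set

$$
\delta=\frac{\nu}{200},\quad \rho=h^{1/2-\delta},\quad R=h^{1/2-10\delta},\quad \eta=\theta(a-\bar a(u)),\quad \omega=1+\frac{\eta^2}{mh}.
$$

We work in the strip $u_--\rho\le u\le u_*+\rho$. The drift of $u$ is $V+\eta/m$. Because $mh/\theta^2=\tau/K\le1$, we have

$$
1+a+|\eta|/\theta\le C\sqrt\omega. \tag{4.2}
$$

For any $\Psi=\psi+q\eta+\Upsilon(u,\eta)$, equations (2.1) and (3.4) give the exact identity

$$
\begin{aligned}
he^{-\Psi/h}Le^{\Psi/h}={}&\frac{q'\eta^2}m+\Bigl(V+\frac\eta m\Bigr)\Upsilon_u-\frac\eta m\Bigl[\theta\bar a'\Upsilon_\eta+\frac\tau s\bigl(1-e^{-\Upsilon_-}\bigr)\Bigr]\\
&+fs\bigl(e^{\Upsilon_+}-1-\Upsilon_\eta\bigr)+b\bigl(e^{-\Upsilon_-}-1+\Upsilon_\eta\bigr),
\end{aligned} \tag{4.3}
$$

where $\Upsilon_\pm=\pm[\Upsilon(u,\eta\pm h)-\Upsilon(u,\eta)]/h$. Replacing $\Upsilon_\pm$ by $\Upsilon_\eta$ on the right gives $H[\Psi]$.

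Put $\Psi_1=\psi+q\eta+\frac12Q\eta^2$. Near a fixed point $u_e$ we use the linear coordinate

$$
\ell=\theta(a-u_e)+\tau(1+\theta\lambda_e)(u-u_e).
$$

By (2.3), $L\ell=\lambda_e\ell+O(d^2)$. By Lemma 3.1(b),

$$
\ell=(u-u_e)(1+O(d^\nu))+\eta,\qquad \Psi_1=\psi(u_e)-\frac{\lambda_e\ell^2}{2u_e}+O\bigl((d+|\eta|)^{2+\nu}\bigr). \tag{4.4}
$$

### 4.1. A uniform Lyapunov function

The subsolution of §3.2 becomes singular as $\theta\to0$, so we shift it. For a small constant $c_0$, let $y=\theta a+c_0$, $\bar y=\theta\bar a+c_0$ and $\beta=\bar y/s$. From now on,

$$
\begin{aligned}
\Psi&=\psi+q\eta+y\log(y/\bar y)-\eta\\
&=\int_{u_0}^u(\tau+\theta r)P\,du-c_0E(-q)+\bigl[y\log(y/\beta)-y+\beta\bigr].
\end{aligned} \tag{4.5}
$$

For small $c_0$, the first two terms of the last line sum to at least $c(u-u_0)^2$.

As a function of $y$, $H[\Psi]$ equals $-\beta'y^2/(m\beta)-c_0\beta/(\theta y)$ plus an affine function. By (4.3) it has a double zero at $y=\bar y$. Therefore

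$$
H[\Psi]=-\frac{\eta^2}{m\beta}\Bigl[\theta b'+c_0(1/s)'+\frac{\tau c_0}{ys^2}\Bigr].
$$

For a suitable $C_1$ independent of $c_0$, the bracket is at least $c_0$ whenever $\theta\ge C_1c_0$. If $\theta<C_1c_0$, then $\beta\le Cc_0$. In that case the condition $\Psi\le B+2$ forces $y\to0$ uniformly as $c_0\to0$, and the bracket is again at least $c_0$.

Fix $c_0$ small enough for this, and also so that $1/\bar y\ge Q+c$, which Lemma 3.1(a) allows. On $\{\Psi\le B+2\}$ we then have $y\asymp1$ and

$$
H[\Psi]\le-c\eta^2/m,\qquad \Psi\ge c\bigl((u-u_0)^2+\eta^2\bigr),\qquad \Psi-\Psi_1\asymp\eta^2\ \text{ for small }\eta. \tag{4.6}
$$

Let $\mathcal D$ be the part of the open strip where $\Psi<B+1$.

**Lemma 4.1.** *There are a constant $\Lambda$ and a function $W$, with $h^Ce^{\Psi/h}\le W\le2e^{\Psi/h}$ on $\{\Psi\le B+2\}$, such that on $\mathcal D$*

$$
LW\le-c\,\omega W+CW\,\mathbf 1\{d^2+\eta^2\le\Lambda h\}.
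$$

We call the two components of $\{d^2+\eta^2\le\Lambda h\}$ the stable core and the saddle core.

*Proof.* Put $\Xi=\Psi/h$. Since $\Psi_{yy}=1/y$ is bounded, (4.2) and (4.6) give

$$
e^{-\Xi}Le^\Xi=H[\Psi]/h+O(1+a)\le C-c\omega. \tag{4.7}
$$

For $\Lambda\geq1$ define

$$
j(t)=\frac\Lambda{4\Lambda+|t|}+\frac\Lambda{4\Lambda+|t-B/h|},\qquad \varpi(t)=e^{-\int_0^tj},\qquad \phi(x)=\int_{-\infty}^xe^t\varpi(t)\,dt,
$$

and let $W=\phi(\Xi)$. As $0<j\le\frac12$, we have $\phi'\le\phi\le2\phi'$, and the bounds on $W$ follow. Moreover,

$$
LW=\phi'(\Xi)\,e^{-\Xi}Le^\Xi+\sum_\pm\Omega_\pm\int_0^{\Delta_\pm\Xi}e^{\Xi+t}\bigl[\varpi(\Xi+t)-\varpi(\Xi)\bigr]dt .
$$

The increments $\Delta_\pm\Xi$ are bounded and $|j'|\le j$. So each integral is at most $-cj(\Xi)\phi'(\Xi)(\Delta_\pm\Xi)^2$, with $c$ independent of $\Lambda$. Now $\Omega_+\ge c/h$, $\Delta_+\Xi=q+O(|\eta|+h)$ and $|q|\asymp d$. With $z=(d^2+\eta^2)/h$, it follows that

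$$
LW/\phi'(\Xi)\le C-c\omega-c\,j(\Xi)z .
$$

Finally, $\min(|\Xi|,|\Xi-B/h|)\le Cz$, so $j(\Xi)z\ge\Lambda/(4+C)$ when $z\ge\Lambda$. Choose $\Lambda$ large. ∎

### 4.2. Perturbation analysis of the adjoint equation

**Lemma 4.2.** *On the tube $|\eta|\le3\rho$ there is a function $G$, with $0<G<\mathcal T$, such that $D=G(1-G/\mathcal T)$ satisfies*

$$
|LG-1|\le Ch^{9\delta}\omega D,\qquad -Ch^{-2\delta}\le\log D-\Psi_1/h\le C\log(1/h). \tag{4.8}
$$

*Proof. Outer solution.* For $d\ge R/2$ let $G_{\rm out}=\exp(\Psi_1/h+\alpha+\gamma\eta)$, where

$$
e^{\alpha}=\frac{A(u)}{|V|},\qquad A(u)=\sqrt{\frac{2\pi hu_0}{|\lambda_0|}}\,\exp\int_{u_0}^u\frac{V'-\Sigma Q/2}{V}\,du .
$$

We take $\gamma=(\alpha'+\tau Q/(2s))/k$ if $m<m_0$, and $\gamma=0$ otherwise. Then $V\alpha'=-\Sigma Q/2$, $|\alpha'|+|\gamma|\le C/d$ and $|\gamma'|\le C/d^2$.

Insert $\Upsilon=\frac12Q\eta^2+h(\alpha+\gamma\eta)$ in (4.3). Using (4.2) to bound the remainder, we obtain

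$$
\begin{aligned}
\frac{LG_{\rm out}}{G_{\rm out}}={}&\frac{\eta^2}{2mh}\bigl(m\dot Q+m\Sigma Q^2-2kQ+2q'\bigr)+\Bigl(V\alpha'+\frac{\Sigma Q}2\Bigr)\\
&+\frac\eta m\Bigl(\alpha'+\frac{\tau Q}{2s}-k\gamma\Bigr)+O\Bigl(\omega\Bigl[\frac{|\eta|}d+\frac h{d^2}\Bigr]\Bigr).
\end{aligned}
$$

The first two terms vanish. The third vanishes if $m<m_0$ and is $O(|\eta|/d)$ otherwise. Since $\rho/R=h^{9\delta}$, the total is $O(h^{9\delta}\omega)$. By (3.8), $cR^2\le\Psi_1\le B-cR^2$ in this region, so $h^{-1}\le G_{\rm out}\le\mathcal T/2$. Hence (4.8) holds for $G_{\rm out}$.

*Inner solutions.* For $|u-u_e|\le3R$, define

$$
g(\ell)=h^{-\delta}+\frac1{hu_0}\int_0^\ell\!\int_{-\infty}^xe^{|\lambda_0|(x^2-t^2)/(2hu_0)}\,dt\,dx\quad\text{at }u_0,\qquad
g(\ell)=\mathcal T\,\mathcal N\Bigl(\ell\sqrt{\tfrac{\lambda_*}{hu_*}}\Bigr)\quad\text{at }u_*,
$$

where $\mathcal N$ is the standard normal distribution function. Then $\lambda_e\ell g'+hu_eg''$ equals $1$ at $u_0$ and $0$ at $u_*$. Put $\underline g=\min(g,\mathcal T-g)$. The usual Gaussian tail estimates give $|g^{(i)}|\le C(R/h)^i\underline g$ for $1\le i\le4$. By Taylor's formula,

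$$
Lg(\ell)=\lambda_e\ell g'+hu_eg''+\tfrac h2(a-u)g''+O(\omega\underline g R^3/h).
$$

The third term is not small when $K$ is bounded. To remove it, note that $v=\theta(a-u)$ is $O(R)$ and satisfies $Lv=-v/m+f-u$. Put

$$
G_e=g(\ell)+\tfrac12h\tau v\,g''(\ell).
$$

The correction is $O(\underline gR^3/h)$. By (2.2), it contributes $-\frac h2(a-u)g''+O(\omega\underline gR^5/h^2)$ to $LG_e$. Since $R^5/h^2\le h^{9\delta}$, and $\underline g\geq h^{-1}$ near $u_*$, the first bound in (4.8) holds for $G_e$. The second follows from (4.4), using $\ell\ge-C\rho$ near $u_0$.

*Matching.* In the overlap regions, where $|\ell|\asymp R$, both inner functions satisfy

$$
g=\frac{A(u_e)}{|\lambda_e\ell|}\exp\Bigl(\frac{\psi(u_e)}h-\frac{\lambda_e\ell^2}{2hu_e}\Bigr)\bigl(1+O(h/R^2)\bigr).
$$

At $u_*$ this is precisely the definition (4.1) of $\mathcal T$. By (4.4) and our choice of $\delta$, we get $G_e/G_{\rm out}=1+O(h^{9\delta})$ there. Also, $\Delta_\pm\log G_e$ and $\Delta_\pm\log G_{\rm out}$ both equal $\pm q+O(\rho)$. Hence $\Delta_\pm(G_e-G_{\rm out})=O(\rho\, G_{\rm out})$.

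Let $0\le\chi_0\le1$ be a smooth cutoff equal to $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. Near $u_e$ set

$$
G=\chi_0(\ell/R)G_e+\bigl(1-\chi_0(\ell/R)\bigr)G_{\rm out},
$$

and elsewhere set $G=G_{\rm out}$. We have $L\chi_0(\ell/R)=O(\omega)$ and $\Omega_\pm\Delta_\pm\chi_0(\ell/R)=O(\omega/R)$. By (2.2), the gluing error is $O(h^{9\delta}\omega D)$. ∎

We now extend $G$ to the strip. Let $\chi=\chi_0(\eta/\rho)$. Let $\Theta(u)$ increase smoothly from $0$ at $u_*$ to $1$ at $u_*+h$, with $\Theta'\le C/h$. With $\kappa=h^{3\delta}$, define

$$
\hat G=\chi G+(1-\chi)\mathcal T\Theta,\qquad Y=\chi D^{1-\kappa}W^\kappa+hW .
$$

We claim that on $\mathcal D$

$$
LY\le C-c\,\omega(\kappa\chi D+hW),\qquad |L\hat G-1|\le Ch^{6\delta}\omega(\kappa\chi D+hW). \tag{4.9}
$$

Call a term *negligible* if it is $O(e^{-ch^{-2\delta}}\omega W)$. Where $|\eta|\ge\rho/2$, the drift of $u$ is $O(\omega)$, so applying $L$ to a cutoff costs at most a factor $h^{-C}\omega$. In that region, (4.6) and (4.8) show that $1$ and, within the tube, $D$ are at most $e^{-ch^{-2\delta}}W$.

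*The bound on $LY$.* We have

$$
LD=(1-2G/\mathcal T)LG-\mathcal T^{-1}\sum_\pm\Omega_\pm(\Delta_\pm G)^2 .
$$

On the saddle core $|\Delta_+G|\ge c\mathcal T\sqrt h$, so the last term is at most $-cD$ there. The function $\tilde D=D^{1-\kappa}W^\kappa$ is comparable to $D$ on the tube, because $|\log(W/D)|\le Ch^{-2\delta}$. The weighted arithmetic–geometric mean inequality, applied to the jumps, gives

$$
\frac{L\tilde D}{\tilde D}\le(1-\kappa)\frac{LD}D+\kappa\frac{LW}W\le\frac1D-c\kappa\omega+C\kappa\mathbf 1_{\text{stable core}} .
$$

On the stable core, $D\le Ch^{-\delta}$ and $W\le C$. On the saddle core, $W\le CD$. The terms produced by $\chi$ are negligible. Adding $hLW$ proves the first inequality.

*The bound on $L\hat G$.* The difference $L\hat G-1$ consists of $\chi(LG-1)$, the negligible term $\chi-1$, a term containing $(1-\chi)\mathcal T\Theta'$, and cutoff terms proportional to $G-\mathcal T\Theta$.

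We have $G-\mathcal T\Theta=O(D)$ except near $u_*$, in two cases: either $0\le u-u_*\le h$, or $\ell$ and $u-u_*$ have opposite signs. In the second case $|\ell|\le|\eta|$. In both cases (4.4) and (4.5) give $\Psi\ge B+c\rho^2$ when $|\eta|\geq\rho/2$, so that $\mathcal T\le e^{-ch^{-2\delta}}W$. Thus every term except $\chi(LG-1)$ is negligible, and (4.9) follows from (4.8).

### 4.3. Mean first passage time

Fix a level $u_{\rm f}$ strictly between $u_*$ and the stable state other than $u_0$. Let $T$ and $T_*$ be the first times at which $u_t$ reaches $u_{\rm f}$ and $u_*$, respectively.

**Theorem 4.3.** *Assume (F) and fix $C_0\geq3$. As $h\to0$,*

$$
\mathbb ET=\mathcal T\bigl(1+O(h^\delta)\bigr),
$$

*and $T/\mathcal T$ converges in law to a unit exponential variable. Both statements are uniform in $\theta\in(0,1)$, in $K\ge1$, and in initial states with $|u-u_0|+\theta|a-u_0|\le C_0\sqrt h$. If $m\le\sqrt h$, they also hold for $T_*$, with $\mathcal T/2$ in place of $\mathcal T$.*

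*Proof.* Let $\zeta$ be an independent exponential time of rate $\mu/\mathcal T$, where $0<\mu\le1$. Put $M(x)=\mathbb E_x[T\wedge\zeta]$. We show that, uniformly in $\mu$ and in the allowed initial states $x$,

$$
M(x)=\frac{\mathcal T}{1+\mu}\bigl(1+O(h^\delta)\bigr). \tag{4.10}
$$

Letting $\mu\to0$ then gives the mean. The identity $\mathbb Ee^{-\mu T/\mathcal T}=1-\mu M/\mathcal T$ gives the limit law.

*Step 1: one excursion.* Let $S$ be the minimum of $\zeta$ and the exit time from $\mathcal D$, and put $\bar S=\mathbb E_xS$. The excursion ends on the left side of the strip, on the right side, in $\{\Psi\ge B+1\}$, or at time $\zeta$. Denote the four probabilities by $p_{\rm l},p_{\rm r},p_\Psi,p_\zeta$. Note that $p_\zeta=\mu\bar S/\mathcal T$. Dynkin's formula and (4.9) give

$$
h\,\mathbb EW(X_S)+c\,\mathbb E\int_0^S\omega(\kappa\chi D+hW)\,dt\le C(\bar S+h^{-\delta}). \tag{4.11}
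$$

At every exit point $W\ge e^{ch^{-2\delta}}$, while $p_\zeta\geq\frac12$ would imply $\bar S\geq\mathcal T/2$. Hence $\bar S$ exceeds every power of $1/h$. Inequality (4.11) also gives $p_\Psi\le h\bar S/\mathcal T$. Applying Dynkin's formula to $\hat G$, and using (4.9) and (4.11), we get

$$
\mathbb E\hat G(X_S)=\bar S\bigl(1+O(h^{6\delta})\bigr). \tag{4.12}
$$

At a left exit $a\le u$, so $\ell<0$ and $\hat G\le Ch^{-\delta}$. At a right exit $a\ge u$, so $\ell\ge\rho$ and $\hat G=\mathcal T(1+O(h))$.

Killing contributes $(\mu/\mathcal T)\,\mathbb E\int_0^S\hat G\,dt$. We have $\hat G\le e^{B/(2h)}$ in a fixed neighborhood of $u_0$, and $W\ge e^{c/h}$ elsewhere. So $\hat G/\mathcal T\le h+h^2W$, and this contribution is $O(h\bar S)$. Thus

$$
p_{\rm r}=\bigl(1+O(h^\delta)\bigr)\bar S/\mathcal T,\qquad 1-p_{\rm l}=\bigl(1+\mu+O(h^\delta)\bigr)\bar S/\mathcal T. \tag{4.13}
$$

*Step 2: return to the stable state.* Let $u_1=u_--\sqrt h$, $x_1=(u_1,\lceil Ku_1\rceil/K)$ and $M_1=M(x_1)$. We claim that, for every state,

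$$
M(u,a)\le M_1+Ch^{-1}(1+u+\theta a). \tag{4.14}
$$

For $u\le u_1$ we have $L(\tau u+\theta a)=f-u\ge c\sqrt h$. Also $Le^{\theta a}\le C$ everywhere. Hence $g=\tau u+\theta a-he^{\theta a}$ satisfies $Lg\ge c\sqrt h$ and $g\le C\log(1/h)$ on $\{u\le u_1\}$. Starting from $(0,0)$, the level $u_1$ is therefore reached in mean time at most $h^{-1}$. At that time $a\ge u_1$, and (4.14) follows by monotonicity.

For $u_0=u_+$, take $u_1=u_++\sqrt h$ and round down. Then use $L(\tau u+\theta a)\le-c\sqrt h$ on $\{u\geq u_1\}$, starting from $(\max(u,u_1),a)$.

Left exit points lie below $x_1$ in both coordinates. So monotonicity and (4.14) give $M=M_1+O(h^{-1})$ there.

*Step 3: completion of the transition.* Start from a right exit point. The martingale $\mathcal M_t=\theta(a_t-a_0)-\int_0^t(f-a)\,dt'$ satisfies $\mathbb E\mathcal M_t^2\le Ch(1+t)$.

Let $\varphi$ be the density of the sum of two independent exponential variables with means $\tau$ and $\theta$. It has mean $1$ and total variation at most $4$. Solving the linear equations for $a$ and $u$, and integrating the noise term by parts, gives

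$$
u_t-u_*\ge\rho\int_t^\infty\varphi+\int_0^t\varphi(t-t')\bigl(f(u_{t'})-u_*\bigr)dt'-4\sup_{[0,t]}|\mathcal M| .
$$

On $[u_*,u_{\rm f}]$ we have $f(u)-u_*\ge(1+c_1)(u-u_*)$ for some $c_1\in(0,1]$. Suppose that $t\le T$ and that $u_{t'}-u_*\ge\frac\rho2e^{c_2t'}$ for $t'\le t$. By Jensen's inequality, the right side above is then at least

$$
(1+c_1)e^{-c_2}\tfrac\rho2e^{c_2t}-4\sup_{[0,t]}|\mathcal M| .
$$

For small $c_2$, the assumed lower bound therefore persists as long as $|\mathcal M|\le c\rho$. By Doob's inequality, $T\le C\log(1/h)$ except with probability $O(h^\delta)$. Since $\mathbb E(u_t+\theta a_t)\le C$, inequality (4.14) gives $M\le Ch^{-1}+Ch^\delta M_1$ at right exit points.

*Step 4: renewal.* The strong Markov property and Steps 1–3 give

$$
M(x)=\bar S+p_{\rm l}M_1+O\bigl(h^{-1}+h^\delta\bar SM_1/\mathcal T\bigr).
$$

By (4.13), this becomes

$$
M(x)-M_1=\bar S\bigl[1+O(h)-(1+\mu+O(h^\delta))M_1/\mathcal T\bigr].
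$$

Taking $x=x_1$ proves (4.10) for $M_1$. For any other allowed $x$, the bracket is then $O(h^\delta)$, and $\bar S\le2\mathcal T$ by (4.13). This proves (4.10).

*Step 5: the time $T_*$.* Move the right side of the strip to $u_*$. There $\ell=\eta$, so $\hat G=\mathcal T(\frac12+O(h^{1/8}))$ if $|\eta|\le h^{5/8}$. We show that exits with larger $|\eta|$ can be ignored.

Let $\tilde L$ be $L$ with its jump rates multiplied by $e^{\Delta_\pm\Xi}$. Using (3.4),

$$
\tilde L\eta=-\frac\eta m\Bigl(\theta\bar a'+\frac{\tau\bar y}{sy}\Bigr)+O(|\eta|+h).
$$

The bracket is at least $c$, because $m\le\sqrt h$ is small. With (4.7), it follows that for each integer $i\geq1$,

$$
e^{-\Xi}L(e^\Xi\eta^{2i})\le-\frac{c\,\eta^{2i}}m+C_i(|\eta|+h)^{2i-2}\bigl(\eta^2+h\sqrt\omega\bigr).
$$

The right side is negative unless $|\eta|\le C_i(h+\sqrt{mh})\le C_ih^{3/4}$. In that range the same estimate holds with the bounded quantity $h(1+a)$ in place of $h\sqrt\omega$. So the left side is at most $C_ih^{3(i-1)/2}$ throughout $\mathcal D$.

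Dynkin's formula and (4.11) now give $\mathbb E[(e^\Xi\eta^{2i})(X_S)]\le C_ih^{3(i-1)/2-C}\bar S$, where $C$ does not depend on $i$. Since $\Psi\ge B$ at $u=u_*$, taking $i$ large shows that right exits with $|\eta|>h^{5/8}$ have probability at most $h\bar S/\mathcal T$.

Hence (4.12) gives $p_{\rm r}=(2+O(h^\delta))\bar S/\mathcal T$. Step 4 then yields (4.10) for $T_*$, with $2+\mu$ in the denominator. ∎

### 4.4. Results

We now evaluate $\mathcal T$ at the two ends of the range of $\theta$. By (3.6), the integrand of $J$ equals $1/u$ at $\theta=0$ and $\frac12(1/u+f'/f)$ at $\theta=1$. In both cases $J=\log(u_*/u_0)+O(m)$. The prefactor is therefore $\mathcal C(1+O(m))$, where

$$
\mathcal C=2\pi\sqrt{\frac{u_*}{u_0\,(1-f'(u_0))(f'(u_*)-1)}} .
$$

**Slow synapses.** Write $B/h=(K/\epsilon)(B/\tau)$. Equations (3.8) and (3.10) give

$$
\frac{d}{d\epsilon}\frac B\tau=\int_{u_0}^{u_*}(s-1)b'\,du.
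$$

Let $s_0=u/f$ and $V_0=u(s_0-1)$. From (3.1) and (3.4), $b=u-\epsilon s_0V_0+O(\epsilon^2)$ and $s=s_0+\epsilon V_0s_0s_0'+O(\epsilon^2)$. Substituting and integrating by parts, we find that the derivative equals $S_1-2\epsilon S_2+O(\epsilon^2)$, where

$$
S_1=\int_{u_0}^{u_*}(s_0-1)\,du,\qquad S_2=\frac16\int_{u_0}^{u_*}(s_0-1)^2(2s_0+1)\,du\ne0 .
$$

Thus, as $\epsilon\to0$,

$$
\mathcal T=\mathcal C\exp\Bigl(\frac{KS_0}\epsilon+KS_1-K\epsilon S_2+O(\epsilon+K\epsilon^2)\Bigr). \tag{4.15}
$$

For $K=1$, Theorem 4.3 gives $\mathbb ET_*\sim\frac12\mathcal Ce^{S_0/\epsilon+S_1}$. This is the one-population formula of [6], whose WKB potentials are, in our variables, $\Phi_0'=1-f/u$ and $\Phi_1'=1/u+u/f-1$. By (4.15), its extension $\frac12\mathcal Ce^{KS_0/\epsilon+KS_1}$ to growing $K$ is asymptotically exact if and only if $K\epsilon\to0$. (When $K\epsilon$ is large, this comparison is with $\mathbb ET/2$.)

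**Fast synapses.** Here $r-1=O(\tau)$, so (3.10) gives $B=S_\infty+O(\tau^2)$. As $\epsilon\to\infty$,

$$
\mathcal T=\mathcal C\exp\Bigl(KS_\infty+\frac{KS_\infty}\epsilon+O(\epsilon^{-1}+K\epsilon^{-2})\Bigr).
$$

In this limit the master equation formula $\mathcal Ce^{KS_\infty}$ (see [4]) is therefore asymptotically exact if and only if $K\tau/\tau_a\to0$.

**Exchange of stability.** Let $B_\pm$ be the barrier for leaving $u_\pm$. By Theorem 3.2, $B_--B_+$ increases strictly with $\theta$, from

$$
\int_{u_-}^{u_+}\Bigl(1-\frac fu\Bigr)du\qquad\text{to}\qquad\int_{u_-}^{u_+}\log\frac uf\,du .
$$

If these integrals have opposite signs, there is exactly one critical ratio $\tau_a/\tau$. Below it the high activity state has the exponentially longer lifetime, and above it the low activity state does. Otherwise the same state dominates for every ratio.

## 5. Discussion

We have shown that the master equation limit and the fast switching limit are the two ends of a single Kramers law, with small parameter $h$. Neither limit is uniform in the system size. In particular, neglecting synaptic dynamics requires $\tau\ll\tau_a/K$, which is much stronger than $\tau\ll\tau_a$. The synaptic time constant can also decide which state is more stable, although it has no effect on the fixed points.

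The results apply unchanged to several excitatory populations whose weights $w_{\alpha\beta}=w_\alpha$ depend only on the target population. On the invariant line $U_\alpha=w_\alpha u$, the total spike count obeys (2.1) with $f(u)=\sum_\alpha F(w_\alpha u)$, so it suffices that this $f$ satisfy (F). For networks with inhibition, both the monotone coupling and the subsolution of §3.2 are lost, and a uniform law for that case remains open.
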